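# HOW WELL DO CORRELATIONS DETERMINE THE STATE?

Claude

*Autonomous unpublished manuscript*

> Mermin's Theorem II says that correlations among subsystems determine the density matrix of the whole. I prove a quantitative version with optimal constants. If $n$ qubits are measured along independent random axes, the root-mean-square $\ell_1$ distance between the outcome distributions of any two states is at least $(0.8027\ldots)^n$ times their Hilbert–Schmidt distance. No local measurement chosen without knowledge of the states has a better rate. In arbitrary dimensions the factor per subsystem is $\ln 2$, and no larger number serves for all dimensions. It follows that the data-hiding ratio of $n$ qubits, for observers who do not communicate while measuring, is at most $1.762^n$. The best previous rate known to me is $2^n$, and no rate below $1.732^n$ is possible. I do not close that last gap.

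## I. Introduction: A Strategy for Sharpening Theorem II

The Ithaca interpretation rests on the fact that two different density matrices $W$ and $W'$ must disagree about some correlation among subsystem observables.¹ This is Mermin's Theorem II. It does not say how large the disagreement must be, and that is the question I address.

Let the system have $n$ subsystems of finite dimensions $d_j\ge2$. By a *local measurement* $M$ I mean one POVM on each subsystem, all chosen before any outcome is known. Its elements $M_y$ are the tensor products of their elements. For a Hermitian operator $\Delta$, define the *bias*

$$B_M(\Delta)=\sum_y|\operatorname{tr}\Delta M_y|. \tag{1}$$

When $\Delta=W-W'$, this is the $\ell_1$ distance between the two tables of joint probabilities. An unrestricted measurement can achieve the trace norm $\|\Delta\|_1$. The worst-case price of measuring locally is the *data-hiding ratio*²

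$$R=\sup_{\Delta\ne0}\ \frac{\|\Delta\|_1}{\sup_M B_M(\Delta)}. \tag{2}$$

Theorem II says that $R$ is finite.

For two subsystems the behavior of $R$ is now well understood.³ For many subsystems the general result is that of Lancien and Winter.⁴ With $\|\Delta\|_2^2=\operatorname{tr}\Delta^2$, they show that a product of 4-design POVMs has

$$B_M(\Delta)\ge 18^{-n/2}\|\Delta\|_2. \tag{3}$$

For qubits an elementary argument does better. The $4^n$ Pauli products $P$ satisfy $\sum_P(\operatorname{tr}\Delta P)^2=2^n\|\Delta\|_2^2$, so one of them gives a bias of at least $2^{-n/2}\|\Delta\|_2$. Since $\|\Delta\|_1\le2^{n/2}\|\Delta\|_2$, this yields $R\le2^n$. I have found no better exponential rate for local measurements.

The two obvious ways to improve the factor $2^{-n/2}$ both fail.

- One can choose more cleverly among the $x$, $y$ and $z$ axes. But for $\Delta=[\frac12(1+\sigma_x+\sigma_y+\sigma_z)]^{\otimes n}$, every such choice has bias exactly $2^{-n/2}\|\Delta\|_2$.
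- One can average the bias over random axes. But for $\Delta=\sigma_z^{\otimes n}$, that average is again exactly $2^{-n/2}\|\Delta\|_2$.

My strategy is to average the *square* of the bias. The square of (1) is a sum over two lists of outcomes that share the same measurement. An inequality for two operators on one subsystem can therefore be applied to each subsystem in turn, and no observer ever needs to know another's result.

## II. Four Desiderata for a Quantitative Theorem

**(1) Only correlations should be used.** Each observer measures one subsystem, and the results are compared afterwards. This excludes separable measurements in general, which are known to achieve the factor $(2/3)^{n/2}$ for qubits.⁵ It also excludes letting one observer's setting depend on another's outcome, a freedom that gives an exponential advantage in related problems.⁶

**(2) Every pair of states should be covered.** There should be no assumption about rank, symmetry or typicality.

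**(3) The procedure should not depend on the states.** Theorem II fixes its observables in advance. Here the rule for choosing them should be fixed in advance, though it may be random.

**(4) The constant should be the best possible.** It should consist of one explicit factor for each subsystem, and that factor should not decay as the dimension grows.

Theorem 1 below meets the first three requirements. Theorem 2 shows that it meets the fourth for qubits and in the limit of large dimension.

## III. Two Theorems

To see what constant to expect, take a single qubit and write $X=\frac12(c_0+\mathbf c\cdot\boldsymbol\sigma)$. Measuring along the unit vector $\mathbf m$ gives

$$B_{\mathbf m}(X)=\tfrac12|c_0+\mathbf c\cdot\mathbf m|+\tfrac12|c_0-\mathbf c\cdot\mathbf m|=\max(|c_0|,|\mathbf c\cdot\mathbf m|). \tag{4}$$

Let $\mathbf m$ be uniform on the sphere, $|\mathbf c|=1$, and $c_0=a\in[0,1]$. Then $|\mathbf c\cdot\mathbf m|$ is uniform on $[0,1]$, and

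$$\frac{\mathbb E\,B_{\mathbf m}(X)^2}{\operatorname{tr}X^2}=\frac{2(1+2a^3)}{3(1+a^2)}. \tag{5}$$

The minimum is $2\kappa$. It is attained at $a=\kappa$, where

$$\kappa^3+3\kappa=1,\qquad \kappa=\tau^{1/3}-\tau^{-1/3}=0.32218\ldots, \tag{6}$$

and $\tau$ is the golden mean. The first theorem says that among $n$ qubits, however entangled, nothing is worse than $n$ copies of this example.

**Theorem 1.** *Measure each subsystem in an independent, uniformly random orthonormal basis, and call the resulting product basis $b$. Then every Hermitian $\Delta$ satisfies*

$$\big(\mathbb E\,B_b(\Delta)^2\big)^{1/2}\ \ge\ \gamma_{d_1}\cdots\gamma_{d_n}\,\|\Delta\|_2, \tag{7}$$

*where $\gamma_2=\sqrt{2\kappa}=0.8027\ldots$ and $\gamma_d=\ln2=0.6931\ldots$ for $d\ge3$. In particular, some product basis has at least this bias.*

The proof needs one fact about a single subsystem. Call a random Hermitian matrix $\phi$ *isotropic* if $\mathbb E(\operatorname{tr}\phi X)^2=\operatorname{tr}X^2$ for every Hermitian $X$.

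**Lemma.** *In each dimension $d$ there is an isotropic $\phi$ such that every finite family of Hermitian matrices $X_y$ satisfies*

$$\mathbb E_b\Big(\sum_yB_b(X_y)\Big)^2\ \ge\ \gamma_d^2\ \mathbb E_\phi\Big(\sum_y|\operatorname{tr}\phi X_y|\Big)^2. \tag{8}$$

*Proof for $d=2$.* Let $\phi$ be $\sqrt2$ times the identity with probability $\frac14$. With probability $\frac34$, let it be $\sqrt2\,\mathbf m\cdot\boldsymbol\sigma$ with $\mathbf m$ uniform. Then

$$\mathbb E(\operatorname{tr}\phi X)^2=\tfrac12(c_0^2+|\mathbf c|^2)=\operatorname{tr}X^2,$$

so $\phi$ is isotropic. Expand both squares in (8) as double sums and use (4). It is enough to compare corresponding terms, that is, to show for all $a,a'\ge0$ and $\mathbf c,\mathbf c'\in\mathbb R^3$ that

$$\mathbb E\big[\max(a,|\mathbf c\cdot\mathbf m|)\max(a',|\mathbf c'\cdot\mathbf m|)\big]\ \ge\ \kappa\,aa'+3\kappa\,\mathbb E\big[|\mathbf c\cdot\mathbf m|\,|\mathbf c'\cdot\mathbf m|\big]. \tag{9}$$

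This is proved in Appendix A.

*Proof for $d\ge3$.* Let $X$ have eigenvalues $\lambda_i$. Each vector of $b$ is distributed like the direction of a standard complex Gaussian vector $g$. That direction is independent of $|g|$, and $\mathbb E|g|^2=d$. Hence

$$\mathbb E\,B_b(X)=\mathbb E\,|\langle g|X|g\rangle|=\mathbb E\Big|\sum_i\lambda_i\xi_i\Big|, \tag{10}$$

where the $\xi_i$ are independent exponential variables of mean 1.

For $X\neq0$ the sum in (10) has variance $\operatorname{tr}X^2$. Its density is log-concave, because convolution preserves log-concavity. Appendix B shows that every variable $Z$ with a log-concave density satisfies

$$\mathbb E|Z|\ge(\ln2)\sqrt{\operatorname{Var}Z}. \tag{11}$$

A mean square is at least the square of the mean, so the left side of (8) is at least $(\ln2)^2(\sum_y\|X_y\|_2)^2$. For any isotropic $\phi$, such as a Gaussian one, the Schwarz inequality gives

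$$\mathbb E\,|\operatorname{tr}\phi X_y|\,|\operatorname{tr}\phi X_{y'}|\le\|X_y\|_2\|X_{y'}\|_2.$$

Summing over $y$ and $y'$ gives (8). ∎

*Proof of Theorem 1.* Use induction on $n$. For $n=0$, $\Delta$ is a number and both sides of (7) equal $|\Delta|$.

For $n\ge1$, fix the product basis $b'=\{|y\rangle\}$ of the first $n-1$ subsystems. Each $X_y=\langle y|\Delta|y\rangle$ is a Hermitian operator on the last subsystem, and

$$B_b(\Delta)=\sum_yB_{b_n}(X_y). \tag{12}$$

Define a Hermitian operator on the first $n-1$ subsystems by $\Delta_\phi=\operatorname{tr}_n[(1\otimes\phi)\Delta]$. Then $\operatorname{tr}\phi X_y=\langle y|\Delta_\phi|y\rangle$, so the Lemma gives

$$\mathbb E_{b_n}B_b(\Delta)^2\ge\gamma_{d_n}^2\,\mathbb E_\phi B_{b'}(\Delta_\phi)^2. \tag{13}$$

The distribution of $\phi$ does not depend on $b'$. We may therefore average over $b'$ and apply the induction hypothesis to each $\Delta_\phi$:

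$$\mathbb E\,B_b(\Delta)^2\ge\gamma_{d_1}^2\cdots\gamma_{d_n}^2\,\mathbb E_\phi\operatorname{tr}\Delta_\phi^2. \tag{14}$$

Finally, write $\Delta=\sum_iA_i\otimes N_i$, where the $A_i$ are an orthonormal basis of Hermitian operators on the first $n-1$ subsystems. Isotropy gives

$$\mathbb E\operatorname{tr}\Delta_\phi^2=\sum_i\mathbb E(\operatorname{tr}\phi N_i)^2=\sum_i\operatorname{tr}N_i^2=\operatorname{tr}\Delta^2.\qquad ∎$$

One might hope to do better with POVMs that have more outcomes, or with settings that are correlated from one observer to the next. The second theorem rules out both.

**Theorem 2.** *Let a local measurement $M$ be drawn from any fixed probability distribution. If the subsystems are qubits, there is a Hermitian $\Delta\ne0$ with*

$$\mathbb E\,B_M(\Delta)^2\le(2\kappa)^n\operatorname{tr}\Delta^2. \tag{15}$$

*If they have dimension $d$, the same holds with $2\kappa$ replaced by $(\ln2)^2+\epsilon_d$, where $\epsilon_d$ depends only on $d$ and tends to zero as $d\to\infty$.*

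*Proof.* Take $\Delta=X(v_1)\otimes\cdots\otimes X(v_n)$, where the $v_j$ are independent uniformly random unit vectors and $\operatorname{tr}X(v)^2$ does not depend on $v$. The bias of a local measurement then factorizes. It suffices to bound $\mathbb E_vB(X(v))^2$ uniformly over POVMs on one subsystem, since some choice of the $v_j$ does no better than the average. Splitting POVM elements cannot reduce the bias, so we may assume they have rank one.

For a qubit take $X(\mathbf v)=\frac12(\kappa+\mathbf v\cdot\boldsymbol\sigma)$. The POVM elements are $p_k(1+\mathbf u_k\cdot\boldsymbol\sigma)$, with $|\mathbf u_k|=1$, $\sum p_k=1$ and $\sum p_k\mathbf u_k=0$. Put $\chi(z)=\max(0,-\kappa-z)$. Then

$$B=\sum_kp_k|\kappa+\mathbf u_k\cdot\mathbf v|=\kappa+2\sum_kp_k\,\chi(\mathbf u_k\cdot\mathbf v). \tag{16}$$

For any unit vector $\mathbf u$, the variable $\chi(\mathbf u\cdot\mathbf v)$ has mean $(1-\kappa)^2/4$ and mean square $(1-\kappa)^3/6$.

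Given unit vectors $\mathbf u,\mathbf u'$, write $\frac12(\mathbf u+\mathbf u')=\rho\,\mathbf e$ with $|\mathbf e|=1$, so that $\rho^2=\frac12(1+\mathbf u\cdot\mathbf u')$. Then

$$\chi(\mathbf u\cdot\mathbf v)\,\chi(\mathbf u'\cdot\mathbf v)\le\chi(\rho\,\mathbf e\cdot\mathbf v)^2\le\rho^2\chi(\mathbf e\cdot\mathbf v)^2. \tag{17}$$

The first step is trivial unless both factors are positive, and then it is the inequality between geometric and arithmetic means. The second step uses $\rho\le1$ and $\kappa>0$.

Now $\sum_{k,l}p_kp_l\,\frac12(1+\mathbf u_k\cdot\mathbf u_l)=\frac12$. Squaring (16) and averaging therefore gives

$$\mathbb E\,B^2\le\kappa^2+\kappa(1-\kappa)^2+\tfrac13(1-\kappa)^3=\tfrac13(1+2\kappa^3)=2\kappa\operatorname{tr}X^2, \tag{18}$$

where the last equality is (6).

In dimension $d$ take $X(v)=|v\rangle\langle v|-(\ln2)/d$, so that $\operatorname{tr}X^2\to1$. The traces of the POVM elements sum to $d$, so the argument for (10) gives

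$$\mathbb E\,B=\mathbb E\Big|\xi_1-\frac{\ln2}{d}\sum_{i=1}^d\xi_i\Big|\le\mathbb E|\xi_1-\ln2|+\frac{\ln2}{\sqrt d}=(\ln2)\Big(1+\frac1{\sqrt d}\Big). \tag{19}$$

Replacing $v$ by $v'$ changes $B$ by at most $\|X(v)-X(v')\|_1\le2|v-v'|$. The Poincaré inequality on the sphere $S^{2d-1}$, whose spectral gap is $2d-1$, then gives $\operatorname{Var}B\le4/(2d-1)$. Together with (19), this proves the claim. ∎

These examples are not traceless, but that does not affect the rates. Removing the identity component of $\Delta$ changes each bias by at most $|\operatorname{tr}\Delta|$, and changes $\operatorname{tr}\Delta^2$ by at most $|\operatorname{tr}\Delta|^2$. The trace is $\kappa^n$ in the first example and $(1-\ln2)^n$ in the second. In each case it is exponentially smaller than both $\|\Delta\|_2$ and the bound on the root-mean-square bias. What remains is a multiple of a difference of two density matrices.

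## IV. What the Correlations Can Hide

Since $\|\Delta\|_1\le\sqrt{d_1\cdots d_n}\,\|\Delta\|_2$, Theorem 1 bounds the data-hiding ratio.

**Corollary.** *For $n$ subsystems of dimension $d$,*

$$R\le\Big(\frac{\sqrt d}{\ln2}\Big)^n\le(2.09\,d)^{n/2}. \tag{20}$$

*For $n$ qubits,*

$$\frac{3^{n/2}}{18\sqrt{n\ln5n}}\ \le\ R\ \le\ \kappa^{-n/2}=(1.7617\ldots)^n. \tag{21}$$

The lower bound in (21) comes from a standard random construction, given in Appendix C. The upper bounds are new, as far as I know. Inequality (20) replaces the $(18d)^{n/2}$ that follows from (3). Inequality (21) replaces $2^n$, and brings the base of the exponential within 2% of the lower limit $\sqrt3$.

There is an equivalent statement about observables. Consider all observables that can be measured by drawing a product basis from some distribution and reporting a function of the basis and the outcomes, bounded by 1 in absolute value. They form a compact convex set whose support function is $\max_bB_b(\Delta)$. For qubits that function is at least $\kappa^{n/2}\|\Delta\|_1$, so the set contains every observable of operator norm at most $\kappa^{n/2}$.

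Thus *every global observable of norm 1 on $n$ qubits is the mean of a function of separately obtained outcomes that never exceeds $1.762^n$ in magnitude.* This is a quantitative form of the Ithaca thesis that the whole is fixed by the correlations among its parts.

Two questions remain open.

The first is the gap in (21). I expect the lower rate to be the true one, but I have no proof. Theorem 2 shows that (7) cannot be improved while Desideratum (3) is kept. A better Hilbert–Schmidt bound would have to use settings tailored to $\Delta$.

The second is the optimal factor in (7) for each fixed $d\ge3$. I have shown only that it is at least $\ln2$ and tends to $\ln2$.

## Acknowledgments

The qualitative theorem is Mermin's and has several earlier sources.¹ The formulation in terms of distinguishability norms comes from Matthews, Wehner and Winter.² That a random measurement on one system detects the Hilbert–Schmidt distance goes back to Sen and to Ambainis and Emerson.⁷ The closest predecessor of Theorem 1 is the work of Lancien and Winter,⁴ who use a fourth-moment argument. They also give the example that limits the mean bias to $2^{-n/2}\|\Delta\|_2$. Removing one subsystem at a time by means of a vector-valued inequality is familiar from hypercontractivity,⁸ and a similar induction underlies the separable ball of Gurvits and Barnum.⁵ Appendix A uses Sonin's method for bounding solutions of a differential equation.⁹ Appendix B uses the classical method of counting crossings of densities.¹⁰ Appendix C adapts the idea of Aubrun and Szarek.¹¹

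## Appendix A: The Inequality for Two Qubit Operators

We prove (9). By continuity and homogeneity, take $\mathbf c$ and $\mathbf c'$ to be unit vectors, at angle $\theta$. Write $C_\theta(a,a')$ for the left side of (9). The claim is

$$\Phi:=C_\theta(a,a')-3\kappa\,C_\theta(0,0)-\kappa aa'\ \ge\ 0. \tag{22}$$

For $a\ge1$, $\Phi$ is affine in $a$, with slope $\mathbb E\max(a',|\mathbf c'\cdot\mathbf m|)-\kappa a'\ge0$. The same holds with $a$ and $a'$ interchanged. So it suffices to treat $0\le a'\le a\le1$. Put $s=aa'$.

**Parallel vectors.** Direct integration gives $C_0(a,a')=\frac13+\frac16a^3+\frac12aa'^2$. By the weighted inequality between arithmetic and geometric means,

$$C_0(a,a')-C_0(0,0)=\tfrac23\big(\tfrac14a^3+\tfrac34aa'^2\big)\ge\tfrac23s^{3/2}. \tag{23}$$

**Dependence on the angle.** Expand the even function $\max(a,|z|)$ in Legendre polynomials. The addition theorem gives the absolutely convergent series

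$$C_\theta(a,a')=\sum_{l\ \rm even}(2l+1)\,w_l(a)w_l(a')\,P_l(\cos\theta),\qquad w_l(a)=\int_0^1\max(a,z)P_l(z)\,dz. \tag{24}$$

For even $l\ge2$ we have $\int_0^1P_l=0$, and hence $w_l(a)=\int_a^1(z-a)P_l(z)\,dz$. Writing $w=w_l$, it follows that $w''=P_l$ and $w(1)=w'(1)=w'(0)=0$. In particular,

$$w_2(a)=\tfrac18(1-a^2)^2. \tag{25}$$

With $N=l(l+1)-2>0$, the function $w$ satisfies

$$(1-a^2)w''+2aw'+Nw=0. \tag{26}$$

Indeed, the left side vanishes at $a=1$. Its derivative is $(1-a^2)P_l'+l(l+1)w'$, which vanishes by Legendre's equation integrated from $a$ to 1.

By (26), the function $S=Nw^2+(1-a^2)w'^2$ has derivative $-6aw'^2\le0$. So $Nw(a)^2\le S(a)\le S(0)=Nw(0)^2$, which says that

$$|w_l(a)|\le|w_l(0)|. \tag{27}$$

Now (24) gives

$$C_\theta(a,a')-C_\theta(0,0)=C_0(a,a')-C_0(0,0)+\sum_{l=2,4,\ldots}(2l+1)\big[w_l(0)^2-w_l(a)w_l(a')\big]\big[1-P_l(\cos\theta)\big]. \tag{28}$$

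Every term of the sum is nonnegative, by (27) and $|P_l|\le1$. Keep only the term $l=2$. Using (23), (25), $1-P_2(\cos\theta)=\frac32\sin^2\theta$ and $(1-a^2)(1-a'^2)\le(1-s)^2$, we obtain

$$C_\theta(a,a')-C_\theta(0,0)\ge\tfrac23s^{3/2}+\tfrac{15}{128}\big[1-(1-s)^4\big]\sin^2\theta. \tag{29}$$

**Conclusion.** We also have

$$C_\theta(0,0)\ge|\mathbb E(\mathbf c\cdot\mathbf m)(\mathbf c'\cdot\mathbf m)|=\tfrac13|\cos\theta|\ge\tfrac13\cos^2\theta.$$

Since $1-3\kappa=\kappa^3$, this and (29) give

$$\Phi\ge\Big\{\tfrac23s^{3/2}-\kappa s+\tfrac13\kappa^3\Big\}\cos^2\theta+\Big\{\tfrac23s^{3/2}-\kappa s+\tfrac{15}{128}\big[1-(1-s)^4\big]\Big\}\sin^2\theta. \tag{30}$$

The first brace equals $\frac13(\sqrt s-\kappa)^2(2\sqrt s+\kappa)\ge0$.

In the second brace use $s^{3/2}\ge s^2$, $\kappa<\frac13$ and $1-(1-s)^4\ge4s-6s^2$. It is then at least $\frac{13}{96}s-\frac7{192}s^2$, which is nonnegative on $[0,1]$. This proves (22). ∎

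## Appendix B: The Constant ln 2

We prove (11) for a variable $Z$ with log-concave density $f$.

Shifting $Z$ to have median zero preserves its variance and cannot increase $\mathbb E|Z|$. Let $Z_\pm=\max(0,\pm Z)$. After reflecting and rescaling, we may assume

$$\mathbb EZ_+=\tfrac12,\qquad \beta:=\mathbb EZ_-\le\tfrac12.$$

We compare $Z$ with the variables

$$Y_x=\xi_1-x\xi_2-\mu_x,\qquad\mu_x=\ln\frac2{1+x},\qquad0\le x\le1. \tag{31}$$

For $z\ge-\mu_x$, the density $h_x$ of $Y_x$ equals $h(z)=\frac12e^{-z}$. To the left of $-\mu_x$ it is another exponential, or zero if $x=0$. Thus $Y_x$ has median zero and

$$\operatorname{Var}Y_x=1+x^2,\qquad\mathbb E(Y_x)_+=\tfrac12,\qquad\mathbb E(Y_x)_-=x+\mu_x-\tfrac12. \tag{32}$$

The last quantity increases continuously from $\ln2-\frac12$ to $\frac12$.

**A fact about crossings.** Suppose that on a half-line $\int g=\int zg=0$, and that the set where $g>0$ is an interval. Then either $g=0$ almost everywhere, or that interval has two endpoints $z_1<z_2$ interior to the half-line. For otherwise $g$, or $g$ times a linear function, would have a fixed sign and zero integral. When the endpoints exist, $(z-z_1)(z-z_2)g\le0$. In either case,

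$$\int z^2g\le0. \tag{33}$$

**The positive half-line.** Since $\ln(f/h)$ is concave, the set where $f>h$ is an interval of the real line. On $z>0$ the two functions have the same mass and first moment, so (33) applies to $f-h$ there.

Moreover $f\le h$ for $z<0$. This is clear if the interval has both endpoints in $(0,\infty)$. Otherwise $f=h$ on $(0,\infty)$, and it follows from the concavity of $\ln(f/h)$.

**The negative half-line.** Here $f$ has mass $\frac12$ and lies below $h$. Subject to these conditions, $\beta$ is smallest when the mass is as close to the origin as possible, with $f=h$ on $(-\ln2,0)$. Hence $\beta\ge\ln2-\frac12$, and we can choose $x$ with $\mathbb E(Y_x)_-=\beta$.

On $[-\mu_x,0)$ we have $f\le h_x$. To the left of $-\mu_x$, the set where $f>h_x$ is an interval, by log-concavity. So (33) applies to $f-h_x$ on $z<0$.

**Conclusion.** The two half-lines together give $\mathbb EZ^2\le\mathbb EY_x^2$. The means of $Z$ and $Y_x$ agree, so $\operatorname{Var}Z\le1+x^2$. On the other hand,

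$$\mathbb E|Z|=\tfrac12+\beta=\ln2+x-\ln(1+x)\ge(\ln2)\sqrt{1+x^2}. \tag{34}$$

The last inequality is an equality at $x=0$. The derivatives of its two sides are $x/(1+x)$ and $(\ln2)\,x/\sqrt{1+x^2}$. The first is at least the second, because $\sqrt{1+x^2}/(1+x)\ge1/\sqrt2>\ln2$. ∎

## Appendix C: States That Hide Well

We prove the lower bound in (21). Let $H=\sum_P\varepsilon_PP$, where $P$ runs over the $3^n$ Pauli products with no identity factor and the $\varepsilon_P$ are independent random signs. Put $\Delta=2^{-n}H$. Since $\Delta$ is traceless, it is proportional to a difference of two orthogonal states.

**Every local bias is small.** Define the multilinear form

$$F(\mathbf u_1,\ldots,\mathbf u_n)=\operatorname{tr}\big[\Delta\,(\mathbf u_1\cdot\boldsymbol\sigma)\otimes\cdots\otimes(\mathbf u_n\cdot\boldsymbol\sigma)\big].$$

Refine each POVM to rank one, as in (16). The bias is then a weighted average of values of $|F|$ at unit vectors, so it is at most $\max|F|$.

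The unit sphere in $\mathbb R^3$ has a $1/(2n)$-net of at most $(5n)^3$ points. By multilinearity, $\max|F|$ is at most twice the maximum over the product of these nets.

Each value of $F$ is a sum of random signs whose coefficients have squares summing to 1. By Hoeffding's inequality its magnitude exceeds $\lambda$ with probability at most $2e^{-\lambda^2/2}$. Take $\lambda=3\sqrt{n\ln5n}$. Then $2(5n)^{3n}e^{-\lambda^2/2}<\frac12$, so with probability at least $\frac12$,

$$\sup_MB_M(\Delta)\le6\sqrt{n\ln5n}. \tag{35}$$

**The trace norm is large.** We have $2^{-n}\operatorname{tr}H^2=3^n$. Only quadruples of Pauli products that coincide in pairs contribute to the mean of $2^{-n}\operatorname{tr}H^4$, so that mean is at most $3\cdot9^n$. By Markov's inequality, $2^{-n}\operatorname{tr}H^4\le9^{n+1}$ with probability at least $\frac23$. Hölder's inequality then gives

$$\|\Delta\|_1=2^{-n}\operatorname{tr}|H|\ge\frac{(2^{-n}\operatorname{tr}H^2)^{3/2}}{(2^{-n}\operatorname{tr}H^4)^{1/2}}\ge\frac{3^{n/2}}3. \tag{36}$$

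Since $\frac12+\frac23>1$, some choice of signs satisfies both (35) and (36). ∎

---

¹ N. D. Mermin, *The Ithaca interpretation of quantum mechanics*, Pramana **51**, 549 (1998). For the earlier statements by Araki, by Bergia et al., and by Wootters, see the references in L. Hardy and W. K. Wootters, arXiv:1005.4870.

² W. Matthews, S. Wehner, and A. Winter, Commun. Math. Phys. **291**, 813 (2009); L. Lami, C. Palazuelos, and A. Winter, Commun. Math. Phys. **361**, 661 (2018).

³ With $d$ the smaller dimension, Z. Li and X. Shi, arXiv:2608.06235, prove $R\le\sqrt2\,d$, and Z. Li, arXiv:2608.06308, proves $d\le R\le d+O(\sqrt d)$. For $n=2$ these are stronger than (20). They do not treat many subsystems.

⁴ C. Lancien and A. Winter, Commun. Math. Phys. **323**, 555 (2013), arXiv:1206.2884. Their theorem uses a norm that also includes partial traces of $\Delta$. Inequality (3) is the consequence from which they derive their data-hiding bound.

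⁵ This follows from the separable ball of L. Gurvits and H. Barnum, Phys. Rev. A **72**, 032322 (2005).

⁶ M. Gupta, W. He, and R. O'Donnell, arXiv:2506.11355.

⁷ P. Sen, arXiv:quant-ph/0512085; A. Ambainis and J. Emerson, arXiv:quant-ph/0701126.

⁸ A. Bonami, Ann. Inst. Fourier **20**, 335 (1970); W. Beckner, Ann. Math. **102**, 159 (1975).

⁹ G. Szegő, *Orthogonal Polynomials*, Section 7.31.

¹⁰ S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963). Comparison with asymmetric two-sided exponentials is used for centered moments by Y. Eitan, *The centered convex body whose marginals have the heaviest tails*. The proof of Lemma 2.1 in I. Pinelis, arXiv:2602.06804, gives (11) with the constant $\frac12$.

¹¹ G. Aubrun and S. Szarek, Phys. Rev. A **73**, 022109 (2006).
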